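\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A monotonicity theorem on products]{A sharp monotonicity theorem for subharmonic functions on products of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the monotonicity theorem of Kulikov, Nicola, Ortega-Cerd\`a and Tilli passes, with no loss, to the product of a manifold with any number of two-spheres, Euclidean planes and hyperbolic planes, under a concavity condition which is necessary. This gives the sharp differential inequality for distribution functions on the polydisc and on products of Riemann spheres, with arbitrary weights. The main tool is a pointwise form of the original theorem on these surfaces. In $\R^d$, $d\ge3$, the same method replaces the isoperimetric profile by the capacity of the superlevel set.
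\end{abstract}
\maketitle

\section{Main results and applications}

Kulikov, Nicola, Ortega-Cerd\`a and Tilli \cite{KNOT} turned the method of \cite{NT,Ku} into a general theorem on the distribution of subharmonic functions. It is sharp only when the extremal function has isoperimetric superlevel sets and a gradient of constant length on their boundaries, and this already fails on the bidisc. In this paper we find the sharp theorem on such product spaces.

We begin with some notation. Let $M$ be a Riemannian manifold without boundary, and denote volume and perimeter by $|\cdot|$. Suppose that
\begin{equation}\label{isop}
|\partial A|^2\ge H(|A|)
\end{equation}
for every smooth relatively compact open set $A\subset M$, where $H:(0,|M|)\to(0,\infty)$ is of class $C^1$, and $H(|M|)=0$ if $|M|<\infty$. We call a function $u\not\equiv-\infty$ on a manifold \emph{admissible} if it is continuous with values in $[-\infty,\infty)$, it is $C^2$ where it is finite, and $\{u\ge t\}$ is compact for every $t\in\R$. We always write $\mu(t)=|\{u>t\}|$ and $t_0=\max u$. By \cite[Theorem 1.2 and Remark 1.4]{KNOT}, an admissible function on $M$ with $\Delta_Mu\ge-c$, $c>0$, satisfies
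\begin{equation}\label{knot}
\mu'(t)\le-\frac{H(\mu(t))}{c\,\mu(t)}\qquad\text{for a.e. }t<t_0.
\end{equation}

A \emph{model surface} is a complete simply connected surface $\Sigma$ of constant curvature $K\in\R$. We realize it as $\{z\in\Cm:1+K|z|^2/4>0\}$, with $\infty$ added if $K>0$, and with the metric
\[
e^{-2\psi}|dz|^2,\qquad \psi(z)=\log(1+K|z|^2/4).
\]
The function $\xi=\psi/K$ (or $|z|^2/4$ if $K=0$) satisfies $\Delta_\Sigma\xi=1$.

Let $X=M\times\Sigma_1\times\dots\times\Sigma_n$, where $\Sigma_j$ is a model surface of curvature $K_j$, and fix $c_0,\dots,c_n>0$. We assume that
\begin{equation}\label{conc}
\frac{H(x)}{x}\ \text{ is concave,}\qquad \frac{x}{H(x)}\ \text{ is integrable at }0.
\end{equation}
Define $P_0(s)$, $s\ge0$, by $\int_0^{P_0(s)}c_0x/H(x)\,dx=s$ until it reaches $|M|$, and as $|M|$ afterwards. On the half-line $s>0$ put
\[
p_0=P_0',\qquad p_j(s)=\frac{4\pi}{c_j}e^{-K_js/c_j},\qquad p=p_0*p_1*\dots*p_n,\qquad P(s)=\int_0^sp.
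\]
Then $P$ increases from $0$ to $|X|$. We set $I=p\circ P^{-1}$ on $(0,|X|)$, and $I(|X|)=0$ if $|X|<\infty$.

\begin{theorem}\label{main}
Let $M$ satisfy \eqref{isop} and \eqref{conc}. Let $u$ be an admissible function on $X$ with $\Delta_Mu\ge-c_0$ and $\Delta_{\Sigma_j}u\ge-c_j$ for $j=1,\dots,n$. Then
\begin{equation}\label{mono}
\mu'(t)\le-I(\mu(t))\qquad\text{for a.e. }t<t_0.
\end{equation}
Consequently $t+P^{-1}(\mu(t))$ is non-increasing on the interval where $0<\mu(t)<|X|$.
\end{theorem}

For $n=0$ this is \eqref{knot}. The theorem is sharp at every level whenever \eqref{knot} is sharp on $M$. Indeed, $p_j$ is the density of the image of the area measure under $c_j\xi_j$. So if an admissible $v$ on $M$ has $\Delta_Mv\ge-c_0$ and distribution function $P_0(-t)$, then $u=v-\sum c_j\xi_j$ has distribution function $P(-t)$. Condition \eqref{conc} holds for the model surfaces, where $H(x)=4\pi x-Kx^2$, and for $\R^d$, $d\ge2$. In particular we get the sharp bound on \emph{every} product of spheres, planes and discs. The concavity in \eqref{conc} is necessary; see Remark~\ref{nec}.

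The proof rests on the fact that, on a model surface, \eqref{knot} is the integral of an inequality valid at each point of the level curve. Let $A\subset\Sigma$ be a smooth relatively compact open set with $\partial A\neq\emptyset$ and outer unit normal $\nu$. If $K>0$, rotate so that $\infty\notin\bar A$. Let $h_A$ be harmonic in $\Cm\setminus\bar A$, equal to $\psi$ on $\partial A$ and to $\log|z|^2+O(1)$ at infinity, and put $\varphi_A=h_A-\psi$. For $K=0$ this is twice the Green function with pole at infinity. For $K>0$ it is the solution of $\Delta_\Sigma\varphi=-K$ in $\Sigma\setminus\bar A$ which vanishes on $\partial A$.

\begin{theorem}\label{point}
Let $u\in C^2(\bar A)$ satisfy $u\ge t$ and $\Delta_\Sigma u\ge-c$ in $A$, and $u=t$ on $\partial A$. Then
\begin{equation}\label{tp}
|\nabla u|\,\partial_\nu\varphi_A\le c\qquad\text{at every point of }\partial A.
\end{equation}
\end{theorem}

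Equality holds for the superlevel sets of $-c\xi$. Green's formula gives $\int_{\partial A}\partial_\nu\varphi_A=4\pi-K|A|$, while $-\mu'(t)=\int_{\{u=t\}}|\nabla u|^{-1}$ at regular values. Thus \eqref{tp} implies \eqref{knot} on $\Sigma$, and its proof uses no isoperimetric inequality. There is also a Euclidean version in higher dimension.

\begin{theorem}\label{cap}
Let $d\ge3$, let $u\in C^\infty(\R^d)$ be admissible with $\Delta u\ge-c$, and let $t<t_0$ be a regular value. Let $g$ be the capacitary potential of $\{u\ge t\}$, equal to $1$ there, harmonic elsewhere and vanishing at infinity. Then $|\nabla u|\,|\nabla g|\le(d-2)c/d$ on $\{u=t\}$, where $\nabla g$ is taken from outside. Hence
\[
\mu'(t)\le-\frac{d}{(d-2)c}\operatorname{Cap}\{u\ge t\},\qquad \operatorname{Cap}\{u\ge t\}=\int_{\R^d}|\nabla g|^2.
\]
\end{theorem}

By the isocapacitary inequality, this bound is strictly stronger than \eqref{knot} unless the superlevel set is a ball.

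Let us comment on earlier work. The convex inequalities which follow from \eqref{knot} on the model surfaces were found independently by Frank \cite{Fr}, and they include the theorem of Lieb and Solovej \cite{LS}. Quantitative versions are in \cite{GGRT,FNT,NRT}. The method has since been applied to real hyperbolic spaces \cite{Ka1} and to spheres \cite{JM} of any dimension. The isoperimetric theorem in Kalaj's preprint \cite{Ka2} makes \eqref{knot} sharp on all non-compact symmetric spaces of rank one. In all these settings the extremal superlevel sets are geodesic balls, which is no longer so in Theorem~\ref{main}. For functions of the moduli $|z_j|$ alone, our problem is close to the $\ell^1$ isoperimetric problem for the exponential measure, solved in the plane by Strzelecka \cite{St}. Inequality \eqref{tp} is a relative of the two-phase estimates in \cite{ACF,CJK} and of Lavrentiev's inequality for non-overlapping domains.

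Section~\ref{appl} contains applications to analytic functions and the description of the extremals, and Section~\ref{local} contains the Faber--Krahn inequalities. Our method allows only one factor which is not a model surface, and it does not cover irreducible symmetric spaces of higher rank.

\section{Proof of Theorem \ref{point}}\label{secpoint}

We keep $A$ fixed, vary the metric, and apply a maximum principle in the space of metrics. In this section derivatives are Euclidean.

\emph{Step 1: reformulation.} Fix $\zeta\in\partial A$. After a Euclidean motion of the coordinate, $\zeta=0$ and the inner normal of $A$ at $0$ points along the positive real axis. Put $B=\Cm\setminus\bar A$ and $\eta=1/z$. For $(b,\tau)\in\Cm\times\R$ let
\[
Q_{b,\tau}(z)=|1-bz|^2+\tau|z|^2=|z|^2\big(|\eta-b|^2+\tau\big),
\]
so that $\Delta\log Q_{b,\tau}=4\tau Q_{b,\tau}^{-2}$. Suppose that $Q=Q_{b,\tau}$ is positive on $\partial A$. Let $h^Q$ be harmonic in $A$ and in $B$, equal to $\log Q$ on $\partial A$ and to $\log|z|^2+O(1)$ at infinity. Let $U(b,\tau)$ and $V(b,\tau)$ be the derivatives of $h^Q-\log Q$ at $0$ along the inner normals of $A$ and of $B$, respectively. These are smooth functions of $(b,\tau)$.

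Let $\gamma_A,\gamma_B$ be the Poisson kernels of $A$ and $B\cup\{\infty\}$ with pole at $0$, extended by zero. On the open set $\mathcal O=\{(b,\tau):Q_{b,\tau}>0\text{ on }\bar A\}$, which contains $\{\tau>0\}$, Green's representation gives
\[
U=4\tau Z,\qquad Z(b,\tau)=\int_A\gamma_AQ_{b,\tau}^{-2}\,dxdy>0.
\]
For $\tau>0$ we have in the same way $V=4\tau\int_B\gamma_BQ_{b,\tau}^{-2}\,dxdy>0$. We shall prove that
\begin{equation}\label{ZV}
ZV\le1\qquad\text{on }\mathcal O.
\end{equation}
This implies \eqref{tp}. Indeed, $e^{\psi-\psi(\zeta)}=Q_{b,\tau}$ for some $(b,\tau)\in\mathcal O$. By comparison with the solution of $-\Delta w=ce^{-2\psi}$ in $A$, $w=0$ on $\partial A$, the Riemannian length of $\nabla u(\zeta)$ is at most $ce^{-\psi(\zeta)}Z$. The Riemannian derivative $\partial_\nu\varphi_A(\zeta)$ equals $e^{\psi(\zeta)}V$.

\emph{Step 2: a differential inequality.} Let $f$ denote either $U$ or $V$. The operator $\Delta_b+4\tau\partial_\tau^2$ annihilates $\log(|\eta-b|^2+\tau)$, so
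\begin{equation}\label{pde}
\Delta_bf+4\tau f_{\tau\tau}=0.
\end{equation}
For $y\in\Cm$ and $\eps>0$ let $Q'=Q+\eps|1-(b+y)z|^2$. The function $\log(e^{h^Q}+\eps|1-(b+y)z|^2)-h^{Q'}$ is bounded and subharmonic in $A$ and in $B$, and it vanishes on $\partial A$. Hence
\[
e^{h^Q}-Q\le e^{h^{Q'}}-Q',
\]
and both sides vanish on $\partial A$. Now $Q'=(1+\eps)Q_{b_\eps,\tau_\eps}$, where $b_\eps=b+\eps y+O(\eps^2)$ and $\tau_\eps=\tau+\eps(|y|^2-\tau)+O(\eps^2)$. Taking normal derivatives at $0$, we get $f(b,\tau)\le(1+\eps)f(b_\eps,\tau_\eps)$. Therefore
\begin{equation}\label{quad}
f+y\cdot\nabla_bf+(|y|^2-\tau)f_\tau\ge0\qquad\text{for all }y\in\Cm.
\end{equation}
It follows that $f_\tau\ge0$ and $|\nabla_bf|^2\le4f_\tau(f-\tau f_\tau)$. Let $\mathcal D=\Delta_b+4\partial_\tau\tau\partial_\tau$. Where $f\ne0$, \eqref{pde} gives
\[
\mathcal D\log|f|=\frac{4ff_\tau-4\tau f_\tau^2-|\nabla_bf|^2}{f^2}\ge0.
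\]
Since $\mathcal D\log|\tau|=0$, the function $W=\log(ZV)$ satisfies
\begin{equation}\label{DW}
\mathcal DW\ge0\qquad\text{on }\mathcal O\cap\{V>0\},
\end{equation}
first for $\tau\ne0$ and then by continuity.

\emph{Step 3: the case $\tau\ge0$.} If $\tau=|\rho|^2$ with $\rho\in\Cm$, then $\mathcal D$ is the Laplacian in $(b,\rho)\in\R^4$. So $W$ is subharmonic on $\{\rho\ne0\}$. Regarding the Poisson kernels as functions of $\eta$, we have
\begin{equation}\label{rep}
U=\int_{\Cm}\frac{4\tau\,\gamma_A\,d\eta}{(|\eta-b|^2+\tau)^2},\qquad V=\int_{\Cm}\frac{4\tau\,\gamma_B\,d\eta}{(|\eta-b|^2+\tau)^2},
\end{equation}
where $d\eta$ is Lebesgue measure. There are discs tangent to $\partial A$ at $0$ from both sides, so $A\subset\{\re\eta>-R\}$ and $B\subset\{\re\eta<R\}$ for some $R$. By domain monotonicity,
\begin{equation}\label{half}
\pi\gamma_A\le(R+\re\eta)_+,\qquad \pi\gamma_B\le(R-\re\eta)_+.
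\end{equation}
For real $a$ one computes
\[
\frac1\pi\int_\Cm\frac{4\tau(a+\re\eta)_+}{(|\eta|^2+\tau)^2}\,d\eta=2\big(\sqrt{a^2+\tau}+a\big)=2\sqrt\tau\,e^{\arsinh(a/\sqrt\tau)}.
\]
Hence
\begin{equation}\label{infty}
W=\log\frac{UV}{4\tau}\le\arsinh\frac{\re b+R}{|\rho|}-\arsinh\frac{\re b-R}{|\rho|}\le\frac{2R}{|\rho|}.
\end{equation}

Next we check that $W$ is locally bounded above near $\{\rho=0\}$. Let $b$ range over a compact set, and let $\delta$ be its distance from the image of $\partial A$ in the $\eta$-plane. Both kernels are locally Lipschitz in $\eta$. Together with \eqref{half}, this gives $|\gamma(\eta)-\gamma(b)|\le C|\eta-b|$ for all $\eta$. One of the two kernels vanishes on $\{|\eta-b|\le\delta\}$, and the other is at most $C\delta$ at $b$. By \eqref{rep}, one of $U,V$ is then at most $C\tau/(\delta+\sqrt\tau)$ and the other is at most $C(\delta+\sqrt\tau)$. So $W\le C$.

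The plane $\{\rho=0\}$ is polar in $\R^4$, so $W$ extends to a subharmonic function on $\R^4$. By \eqref{infty}, its mean over a ball of radius $r$ is at most $C/r$. Letting $r\to\infty$ we get $W\le0$. This proves \eqref{ZV} for $\tau>0$, and by continuity for $\tau=0$.

\emph{Step 4: the case $\tau<0$.} Here $\mathcal D$ is not elliptic, and we use a variant of \'Asgeirsson's mean value theorem \cite{As}. Let $(b_0,-r_0^2)\in\mathcal O$, $r_0>0$. This means that the disc $\{|\eta-b_0|\le r_0\}$ misses the image of $\bar A$, so
\[
\mathcal K=\{(b,-r^2):r\ge0,\ |b-b_0|+r\le r_0\}\subset\mathcal O.
\]
We may assume that $V(b_0,-r_0^2)>0$. We claim that then $V>0$ on $\mathcal K$. For $|e|\le1$ let $v(r)=V(b_0+(r_0-r)e,-r^2)$. Using \eqref{quad} with $y=re$ and $V_\tau\ge0$, we obtain $v-rv'\ge0$. Thus $v(r)\ge rv(r_0)/r_0>0$ for $0<r\le r_0$. The function $V(\cdot,0)$ is harmonic by \eqref{pde} and non-negative in a neighbourhood of $\{|b-b_0|\le r_0\}$. It is positive at $b_0$ because $V_\tau\ge0$, hence on the whole disc. This proves the claim.

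Let $m(s,\sigma)$ be the mean of $W(\cdot,-\sigma)$ over the circle $|b-b_0|=\sqrt s$. It is smooth on $\{\sqrt s+\sqrt\sigma\le r_0\}$, since a smooth even function of the radius is a smooth function of its square. By \eqref{DW},
\[
\mathcal Lm:=\partial_s(s\,\partial_sm)-\partial_\sigma(\sigma\,\partial_\sigma m)\ge0.
\]
Every smooth function $m$ on this set satisfies
\[
m(r_0^2,0)-m(0,r_0^2)=r_0^2\int_0^1\!\!\int_0^1(\mathcal Lm)\big(r_0^2xy,\,r_0^2(1-x)(1-y)\big)\,dxdy.
\]
By $C^2$ approximation it suffices to check this for $m=s^j\sigma^k$. It is immediate if $jk=0$. Otherwise both sides vanish, because the Beta function satisfies $j\mathrm B(j,k+1)=k\mathrm B(j+1,k)$. We conclude that $W(b_0,-r_0^2)=m(0,r_0^2)\le m(r_0^2,0)$, and this is non-positive by Step~3. \qed

\section{Proof of Theorem \ref{main}}

Let $\Sigma$ be a model surface of curvature $K$, with area measure $dz$. We regard distributional Laplacians as measures, which makes them conformally invariant.

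\begin{lemma}\label{dual}
Let $u\in C^\infty(\Sigma)$ with $\Delta_\Sigma u\ge-c$. Let $t$ be a regular value such that $A=\{u>t\}$ is non-empty and relatively compact, and let $\sigma$ be arc length on $\partial A$ divided by $|\nabla u|$. There is a continuous $\varphi\ge0$ on $\Sigma$, vanishing on $A$, such that
\[
\Delta\varphi\le c\,\sigma-K\one_{\Sigma\setminus A}\,dz.
\]
If $K\le0$, then moreover $h=\varphi+\psi$ extends to a function on $\Cm$ which is harmonic outside a compact subset of $\Sigma$ and equals $\log|z|^2+O(1)$ at infinity.
\end{lemma}

\begin{proof}
If $A=\Sigma$, take $\varphi=0$. Otherwise, for $K\ge0$, extend $\varphi_A$ by zero and use the minimum principle and Theorem~\ref{point}.

For $K<0$ the function $\varphi_A$ may change sign, so we solve an obstacle problem. Let $\Omega=(\Cm\cup\{\infty\})\setminus\bar A$, and let $G$ be harmonic in $\Cm\setminus\bar A$, zero on $\partial A$ and $\log|z|^2+O(1)$ at infinity. Put $\beta=\min_{\partial A}\psi$. The function $\psi-G$ tends to $-\infty$ at $\partial\Sigma$. Modify it where it is less than $\beta-1$, and extend it, so that it becomes smooth on $\bar\Omega$ and the new values are less than $\beta$. Let $v$ be its least superharmonic majorant in $\Omega$ with boundary values $\psi$. It is classical \cite[Chapter IV]{KS} that $v\in C^1(\bar\Omega)$ and that $v$ is harmonic off the contact set. Since $v\ge\beta$, there is no contact where the obstacle was changed.

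Put $h=G+v$ and $\varphi=h-\psi$ outside $A$, and $\varphi=0$ on $A$. Then $\varphi\ge0$, the set $E=\{\varphi=0\}$ is compact in $\Sigma$, $h$ is harmonic in $\Cm\setminus E$, and $\Delta\varphi\le-K\,dz$ off $\bar A$. It remains to show that $|\nabla u|\,\partial_\nu\varphi\le c$ at any $\zeta\in\partial A$ with $\partial_\nu\varphi(\zeta)>0$.

Near such a point $E$ coincides with $\bar A$. For $\eps>0$ choose a smooth open set $A_\eps\supset A$, equal to $A$ in a fixed neighbourhood of $\zeta$, with $E\subset\bar A_\eps\subset\{\varphi<\eps\}$. The function $h-h_{A_\eps}$ is harmonic in $\Cm\setminus\bar A_\eps$, lies between $0$ and $\eps$, and vanishes on $\partial A$ near $\zeta$. Hence $\partial_\nu\varphi_{A_\eps}(\zeta)\to\partial_\nu\varphi(\zeta)$ as $\eps\to0$. Let $w$ solve $\Delta_\Sigma w=-c$ in $A_\eps$ with zero boundary values. Then $w\ge u-t$ on $A$, so $|\nabla w(\zeta)|\ge|\nabla u(\zeta)|$. We conclude by applying Theorem~\ref{point} to $w$ and $A_\eps$.
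\end{proof}

The next lemma is a monotonicity theorem for a whole family of functions.

\begin{lemma}\label{family}
Let $u_1,\dots,u_L$ be admissible on $\Sigma$ with $\Delta_\Sigma u_i\ge-c$. Put
\[
N(z,t)=\#\{i:u_i(z)>t\},\qquad \Lambda(t)=\#\{i:\max u_i>t\}.
\]
Let $\Theta$ be concave and non-decreasing with $\Theta(0)=0$, and let $\Phi(t)=\int_\Sigma\Theta(N(z,t))\,dz$. Then, for $t_1<t_2$,
\begin{equation}\label{fam}
c\,\big(\Phi(t_1)-\Phi(t_2)\big)\ge\int_{t_1}^{t_2}\big(4\pi\Theta(\Lambda(t))-K\Phi(t)\big)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $\Theta(x)=\min(x,k)$ with $k\ge1$ an integer. We replace $u_i$ by $\max(u_i,t_1-1)$, average over the isometry group against a smooth approximate identity, and add small generic constants. This preserves $\Delta_\Sigma u_i\ge-c$. Since $\Phi$ is right-continuous, we may therefore assume that the $u_i$ are smooth, that $\{u_i\ge t_1\}$ is compact, and that $|\{u_i=u_j\}|=0$ for $i\ne j$.

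For a common regular value $t$ let $\sigma_t$ be the sum of the measures of Lemma~\ref{dual}. For a.e.\ $z$, the difference $\Theta(N(z,t_1))-\Theta(N(z,t_2))$ counts the indices $i$ with $t_1<u_i(z)\le t_2$ and $N(z,u_i(z))<k$. So the coarea formula gives
\[
\Phi(t_1)-\Phi(t_2)\ge\int_{t_1}^{t_2}\sigma_t(\{N(\cdot,t)<k\})\,dt.
\]
We fix a common regular value $t$ and drop it from the notation. It suffices to prove
\begin{equation}\label{level}
c\,\sigma(\{N<k\})\ge4\pi\min(\Lambda,k)-K\int_\Sigma\min(N,k)\,dz.
\end{equation}
We discard the empty sets among the $A_i=\{u_i>t\}$, and we may assume that $k\le\Lambda$. With $\varphi_i$ from Lemma~\ref{dual}, put
\[
\Psi=\min_{\#S=k}\ \sum_{i\in S}\varphi_i.
\]
We claim that
\begin{equation}\label{kato}
\Delta\Psi\le c\,\one_{\{N<k\}}\,\sigma-K(k-N)_+\,dz.
\end{equation}
On the open set $\{N\ge k\}$ we have $\Psi=0$. Let $\#J<k$. On the open set $\bigcap_{j\in J}A_j$ (all of $\Sigma$ if $J=\emptyset$) the minimum may be restricted to $S\supset J$. A common upper bound for the Laplacians of finitely many functions also holds for their minimum, as one sees by subtracting a local potential. Hence, on this open set,
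\[
\Delta\Psi\le c\,\sigma+\max_{S\supset J}\big(-K\,\#\{i\in S:z\notin A_i\}\big)\,dz.
\]
Restricting this inequality of measures to the Borel set where $\{i:z\in A_i\}=J$, we get \eqref{kato}.

If $K>0$, we integrate \eqref{kato} over $\Sigma$ and use $K|\Sigma|=4\pi$ to get \eqref{level}. If $K\le0$, the function $\Psi+k\psi=\min_S\sum_{i\in S}h_i$ is defined on $\Cm$ and equals $k\log|z|^2+O(1)$ at infinity. It is superharmonic outside a compact subset of $\Sigma$. So, by \eqref{kato}, its Laplacian on $\Cm$ is at most the compactly supported measure
\[
c\,\one_{\{N<k\}}\,\sigma+K\min(N,k)\,dz.
\]
Taking means over large circles, we see that this measure has total mass at least $4\pi k$, which is \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $n$, starting from \eqref{knot}. Write $X=Y\times\Sigma$ with $\Sigma=\Sigma_n$, and let $\bar p,\bar P,\bar I$ be the functions $p,P,I$ of $Y$. With $a=4\pi/c_n$ and $\kappa=-K_n/c_n$ we have
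\begin{equation}\label{ode}
p=a\bar P+\kappa P,\qquad p'=a\bar p+\kappa p.
\end{equation}
In general $(\log p)'=I'(P)$, so $I$ is concave exactly when $p$ is log-concave. By \eqref{conc}, $p_0$ is log-concave. Convolution preserves log-concavity, so $\bar p$ is log-concave and $I$ is concave.

Now put
\[
N(z,s)=|\{y\in Y:u(y,z)>s\}|,\qquad\Lambda(s)=|\{y\in Y:\max\nolimits_zu(y,z)>s\}|.
\]
Then $N\le\Lambda$ and $\mu=\int_\Sigma N\,dz$, and $\mu,\Lambda$ are right-continuous. Fix a point $t<t_0$ where $\mu$ is differentiable and $\mu(t)<|X|$, and let $\ell=\Lambda(t)\in(0,\infty)$.

Let $\Theta$ be continuous, concave and non-decreasing on $[0,\ell]$, with $\Theta(0)=0$. Then \eqref{fam} holds for the present $N$ and $\Lambda$, with $t_1=t$. To see this, choose $y_1,\dots,y_L$ independently and uniformly in $\{y:\max_zu(y,z)>t\}$, and apply Lemma~\ref{family} to the functions $u(y_i,\cdot)$ and to $x\mapsto\Theta(\ell x/L)$. Take expectations and let $L\to\infty$. The law of large numbers and bounded convergence give, for $t_2>t$,
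\begin{equation}\label{vert}
\int_\Sigma\big[\Theta(N(z,t))-\Theta(N(z,t_2))\big]dz\ge\int_t^{t_2}\Big(a\Theta(\Lambda(s))+\kappa\int_\Sigma\Theta(N(z,s))\,dz\Big)ds.
\end{equation}

If $\ell=|Y|$, we take $\Theta(x)=x$ and get $-\mu'(t)\ge a|Y|+\kappa\mu(t)$. This is at least $I(\mu(t))$ by \eqref{ode}.

Otherwise $\ell=\bar P(T)$ for some $T$ in the interior of the support of $\bar p$. The function
\[
\omega(s)=\frac{p(s)}{\bar p(s)}=a\int_0^se^{\kappa r}\,\frac{\bar p(s-r)}{\bar p(s)}\,dr
\]
is continuous and non-decreasing on $(0,T]$, because $\bar p$ is log-concave. Define $\Theta$ by
\[
\Theta(\bar P(s))=\bar P(s)-\frac{P(s)}{\omega(T)},\qquad 0\le s\le T.
\]
Then $\Theta'(\bar P(s))=1-\omega(s)/\omega(T)$, so $\Theta$ is concave and $0\le\Theta'\le1$. Put $\lambda=\kappa+a/\omega(T)$. From \eqref{ode} we get $\lambda=I'(P(T))$ and
\begin{equation}\label{calib}
(1-\Theta'(x))\bar I(x)+\kappa\Theta(x)=\lambda x\quad(0<x\le\ell),\qquad a\Theta(\ell)=p(T)-\lambda P(T).
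\end{equation}
The function $\Xi(x)=x-\Theta(x)$ is non-decreasing. So the inductive hypothesis, applied to $u(\cdot,z)$, yields
\[
\Xi(N(z,t))-\Xi(N(z,t_2))\ge\int_t^{t_2}\big((1-\Theta')\bar I\,\big)(N(z,s))\,ds,
\]
where the integrand is zero if $N(z,s)=0$. We integrate in $z$, add \eqref{vert} and use \eqref{calib} to obtain
\[
\mu(t)-\mu(t_2)\ge\int_t^{t_2}\big(a\Theta(\Lambda(s))+\lambda\mu(s)\big)\,ds.
\]
Dividing by $t_2-t$ and letting $t_2\downarrow t$, we conclude from the concavity of $I$ that
\[
-\mu'(t)\ge I(P(T))+I'(P(T))\big(\mu(t)-P(T)\big)\ge I(\mu(t)).
\]
This proves \eqref{mono}. The last assertion follows because $P^{-1}(\mu(t))$ is non-increasing and has derivative at most $-1$ almost everywhere.
\end{proof}

\begin{remark}\label{nec}\rm
Suppose that $H$ is smooth and that some admissible $v$ on $M$ has $\Delta_Mv\ge-c_0$ and distribution function $P_0(-t)$. Then the conclusion of Theorem~\ref{main} forces $I_0(x)=H(x)/(c_0x)$ to be concave. Indeed, let $n=1$, let $\Sigma_1$ be the sphere of area $1$, and let $c_1=4\pi\eps$. Applied to $u(y,z)=v(y)$, \eqref{mono} gives $I\le I_0$. On the other hand $P(s)=\int_0^{s/\eps}P_0(s-\eps r)e^{-r}dr$, and Taylor's formula gives
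\[
p(s+\eps)-I_0(P(s+\eps))=\tfrac12\eps^2\,(I_0^2I_0'')(P_0(s))+O(\eps^3).
\]
Hence $I_0''\le0$. This is the link between log-concavity and dispersion found by Lewis and Thompson \cite{LT}.
\end{remark}

\section{Applications, analytic functions of several variables}\label{appl}

\subsection{The polydisc}
Let $\alpha_1,\dots,\alpha_n>0$, and give $\mathbb D^n$ the measure $dm=\prod_j\pi^{-1}(1-|z_j|^2)^{-2}dx_jdy_j$. For an analytic function $f$ put $U_f=|f|^2\prod_j(1-|z_j|^2)^{\alpha_j}$. If $f\not\equiv0$ and $U_f$ vanishes at the boundary, then $\log U_f$ satisfies the hypotheses of Theorem~\ref{main} with $K_j=-4$ and $c_j=4\alpha_j$, one of the discs playing the role of $M$. The function $f=1$ is extremal. We obtain the following.

\begin{theorem}\label{poly}
Let $f$ be as above and $0<\lambda<1$. If $m\{U_f>1\}\ge m\{U_1>\lambda\}$, then
\[
m\{U_f>\theta\}\ge m\{U_1>\theta\lambda\}\qquad\text{for all }0<\theta\le1.
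\]
\end{theorem}

For equal weights $\alpha_j=\alpha$ one has $m\{U_1>e^{-\alpha T}\}=\int_0^Ts^{n-1}e^s\,ds/(n-1)!$. For $n\ge2$ the gradient of $\log U_1$ has non-constant length on each level hypersurface, so the Cauchy--Schwarz step in the proof of \eqref{knot} is strict for this function. Thus \eqref{mono} is strictly stronger, at every volume, than \eqref{knot} applied to $X$ with $c=\sum c_j$, even if $H$ comes from the exact isoperimetric profile of $X$.

\subsection{Products of Riemann spheres}
Theorem~\ref{poly} also holds, with the same proof, for polynomials $f$ of degree at most $d_j\ge1$ in $z_j$, where now
\[
U_f=|f|^2\prod_j(1+|z_j|^2)^{-d_j},\qquad dm=\prod_j\frac{dx_jdy_j}{\pi(1+|z_j|^2)^2}.
\]
These are the Husimi functions of the irreducible representations of $SU(2)^n$. Here the gain is one of order. As $x\to|X|$, complements of small balls show that any $H$ in \eqref{isop} for $X$ is $O((|X|-x)^{2-1/n})$, whereas $I(x)$ is comparable to $|X|-x$.

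\subsection{The extremal functions}
\begin{lemma}\label{rigid}
In Theorem~\ref{main}, suppose that $M=\Sigma_0$ is a model surface and $H(x)=4\pi x-K_0x^2$. If $\mu(t)=P(t_0-t)$ for all $t<t_0$, then $u=t_0-\sum_{j=0}^nc_j\xi_j$, up to isometries of the factors.
\end{lemma}

\begin{proof}
We may assume that $u(0)=t_0$. Put $\xi_*=\sum c_j\xi_j$ and $v=u-t_0+\xi_*$. For large $q$, let $\mathbb E$ denote the mean for the probability measure on $X$ with density proportional to $e^{-q\xi_*}$. The hypothesis gives $\mathbb E\,e^{qv}=1$. The function $v$ is subharmonic in each variable and $v(0)=0$, so $\mathbb E\,v\ge0$. By the case of equality in Jensen's inequality, $v=0$.
\end{proof}

\section{Local estimates: Faber--Krahn inequalities}\label{local}

The single crossing argument of \cite{KNOT} now carries the integral estimates of that paper over to products.

\begin{theorem}\label{fk}
Let $n\ge1$ and let $u$ be as in Theorem~\ref{main}. Let $F:[-\infty,\infty)\to[0,\infty)$ be continuous and strictly increasing with $F(-\infty)=0$, and let $t_*\in\R$ satisfy
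\[
\int_XF(u)=\int_0^\infty F(t_*-s)p(s)\,ds<\infty.
\]
Then, for every convex $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$ and every measurable $\Omega\subset X$,
\begin{equation}\label{fkineq}
\int_\Omega G(F(u))\le\int_0^{|\Omega|}G\big(F(t_*-P^{-1}(x))\big)\,dx.
\end{equation}
If $G>0$ on $(0,\infty)$ and $0<|\Omega|<|X|$, equality forces $t_0=t_*$ and $\mu(t)=P(t_0-t)$ for all $t<t_0$.
\end{theorem}

\begin{proof}
Let $u^*$ be the non-increasing rearrangement of $u$ on $(0,|X|)$. By Theorem~\ref{main}, $u^*+P^{-1}$ is finite and non-decreasing. Put $f=F(u^*)$, $f_0=F(t_*-P^{-1})$ and $D(x)=\int_0^x(f-f_0)$. Then $D$ vanishes at both endpoints. Moreover, either $f=f_0$, or $f-f_0$ is negative near $0$, positive near $|X|$, and changes sign once. In the second case $D<0$ on $(0,|X|)$.

The function $g=G'_+(f)$ is bounded, non-negative and non-increasing. Convexity and integration by parts give
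\[
\int_0^x\big(G(f)-G(f_0)\big)\le\int_0^xg\,dD\le g(x)D(x)\le0.
\]
Since $\int_\Omega G(F(u))\le\int_0^{|\Omega|}G(f)$, this proves \eqref{fkineq}. If $G>0$ on $(0,\infty)$, then $g>0$, so equality requires $f=f_0$.
\end{proof}

On products of model surfaces, Lemma~\ref{rigid} identifies the functions for which equality can occur. For $F(t)=e^{qt}$ the estimate on such products can also be obtained by iterating the one-variable result, since $q^{-1}\log\int e^{qu}\,dz_1$ satisfies the same inequalities in the other variables. Theorem~\ref{fk} allows an arbitrary increasing $F$, as in \cite{KNOT}.

\section{Appendix, proof of Theorem \ref{cap}}

We follow Steps 1--3 of Section~\ref{secpoint}, with $A=\{u>t\}$, $0\in\partial A$, $\theta=(d-2)/2$, $\eta=z/|z|^2$ and $Q_{b,\tau}=|z|^2(|\eta-b|^2+\tau)$, $b\in\R^d$. Now $\Delta Q^{-\theta}=-d(d-2)\tau Q^{-\theta-2}$. Let $h^Q$ be harmonic off $\partial A$, equal to $Q^{-\theta}$ on $\partial A$ and zero at infinity. Let $U,V$ be the two inner normal derivatives of $(h^Q)^{-1/\theta}-Q$ at $0$. They are also those of $(Q^{-\theta}-h^Q)/\theta$. Hence
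\[
U=2d\,\tau Z,\qquad Z=\int_A\gamma_AQ^{-\theta-2}\,dz=\int_{\R^d}\frac{\gamma_A^*(\eta)\,d\eta}{(|\eta-b|^2+\tau)^{\theta+2}},
\]
where $\gamma_A^*=|\eta|^{2-d}\gamma_A$ is the Kelvin transform of the Poisson kernel. The analogous formula holds for $V$ when $\tau>0$.

The operator $\Delta_b+4\tau\partial_\tau^2$ annihilates $Q^{-\theta}$, so \eqref{pde} holds. The function $(x_1,x_2)\mapsto(x_1^{-1/\theta}+\eps x_2^{-1/\theta})^{-\theta}$ is concave and increasing, and $Q_{b+y,0}^{-\theta}$ is superharmonic. Therefore $((h^Q)^{-1/\theta}+\eps Q_{b+y,0})^{-\theta}$ is positive and superharmonic off $\partial A$, so it is at least $h^{Q'}$, where $Q'=Q+\eps Q_{b+y,0}$. This says that
\[
(h^Q)^{-1/\theta}-Q\le(h^{Q'})^{-1/\theta}-Q',
\]
and \eqref{quad} follows as before. Thus $W=\log(UV/4\tau)$, with $\tau=|\rho|^2$, is subharmonic in $\R^{d+2}$ outside the polar set $\{\rho=0\}$.

In \eqref{half} the kernels are replaced by their Kelvin transforms, $\re\eta$ by the normal coordinate of $\eta$, and $\pi$ by $|S^{d-1}|/2$. The integral for a half-space is again $2(\sqrt{a^2+\tau}+a)$, so \eqref{infty} is unchanged. The local bound near $\{\rho=0\}$ is proved by the same estimates. We conclude that $UV\le4\tau$ for $\tau>0$, that is, $ZV\le2/d$.

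Finally let $(b,\tau)\to(0,0)$. Then $Q=1$ and $h^Q=g$, so $V=|\nabla g(0)|/\theta$, while $|\nabla u(0)|\le cZ$ by the maximum principle. This gives $|\nabla u|\,|\nabla g|\le2\theta c/d$. The bound for $\mu'(t)$ follows from $-\mu'(t)=\int_{\partial A}|\nabla u|^{-1}$ and $\operatorname{Cap}\bar A=\int_{\partial A}|\nabla g|$. \qed

\end{document}
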